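# A short proof of consistency for penalized quasi-likelihood segmentation, with the sharp penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Kengne and Wintenberger state that penalized Gaussian quasi-likelihood consistently estimates the number, dates and parameters of the breaks in a general causal time series. As printed, their theorem is false, because it admits penalties that are too small. We identify the missing condition and give a short proof of the corrected theorem from the contraction principle and the ergodic theorem. The same proof locates the breaks to within $O_P(1)$, using two moments and no derivatives. For Lipschitz parametrizations with $r>2$ moments, we show that the sharp order of the penalty is $n^{2/r}$.

## 1. Setting and results

### The model

We use the setting of [BKW]. The innovations $(\xi_t)_{t\in\mathbb Z}$ are real and i.i.d., with mean $0$, variance $1$ and $E|\xi_0|^r<\infty$ for some $r\ge2$. The parameter set $\Theta\subset\mathbb R^d$, called $\Theta(r)$ in [BKW], is compact. Time intervals are intervals of integers.

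Fix $0=\tau_0^*<\dots<\tau^*_{K^*}=1$ and parameters $\theta_j^*\in\Theta$ with $\theta_j^*\neq\theta_{j+1}^*$. Put $t_j^*=\lfloor n\tau_j^*\rfloor$ and $T_j^*=(t_{j-1}^*,t_j^*]$. We observe $X_1,\dots,X_n$, where
$$X_t=f_{\theta_j^*}(X_{t-1},X_{t-2},\dots)+M_{\theta_j^*}(X_{t-1},X_{t-2},\dots)\,\xi_t,\qquad t\in T_j^*.$$
Write $h_\theta=M_\theta^2$.

We treat the two cases of [BKW] together. In the general case put $\kappa=1$. In the ARCH-type case, where $f=0$ and $h$ depends only on the squares of its arguments, put $\kappa=2$. Let $Y_t=X_t^\kappa$ and $p=r/\kappa\ge1$, and regard $f$, $M^\kappa$ and $h$ as functions of the past of $Y$. In both cases $Y_t=f+M^\kappa\xi_t^\kappa$.

The following assumptions are in force throughout.

* **(A1)** For $\Psi\in\{f,M^\kappa\}$, the function $\Psi_\theta(y)$ is continuous in $\theta$, and $|\Psi_\theta(y)-\Psi_\theta(y')|\le\sum_{i\ge1}\alpha_i|y_i-y_i'|$ with $\sum\alpha_i<\infty$. Also $h_\theta\ge\underline h>0$.
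* **(A2)** For each $j$, the functions $f_{\theta_j^*}$ and $M^\kappa_{\theta_j^*}$ admit Lipschitz coefficients $(a_i)$ and $(b_i)$ with $\sum_i(a_i+b_i\|\xi_0\|_r^\kappa)<1$.

By (A2), regime $j$ has a stationary solution $Y^j$ (Section 2). As in [BKW], $Y_t=Y_t^1$ for all $t\le t_1^*$.

* **(A3)** If $(f_\theta,h_\theta)=(f_{\theta_j^*},h_{\theta_j^*})$ almost surely along $Y^j$, then $\theta=\theta_j^*$.

These are the structural hypotheses of [BKW, Theorem 3.1]. Continuity in $\theta$ is used there tacitly.

For $y=(y_0,y_1,\dots)$, put $|y|=\sum_{i\ge0}\alpha_i|y_i|$, where $\alpha_0=1$. We consider only sequences with $|y|<\infty$, and with nonnegative entries if $\kappa=2$. The functions $f$ and $h$ do not depend on $y_0$. Define
$$q(\theta,y)=\frac{|y_0-f_\theta(y)|^{2/\kappa}}{h_\theta(y)}+\log h_\theta(y).$$
Let $\mathbf Y_t=(Y_t,Y_{t-1},\dots)$, and define $\mathbf Y_t^j$ likewise. Let $\hat{\mathbf Y}_t=(Y_t,\dots,Y_1,0,\dots)$ and $\hat q_t(\theta)=q(\theta,\hat{\mathbf Y}_t)$.

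Fix $K_{\max}\ge K^*$ and a penalty $0<\beta_n=o(n)$. The estimator $(\hat K,\hat t,\hat\theta)$ minimizes
$$\sum_{k=1}^K\sum_{t\in T_k}\hat q_t(\theta_k)+\beta_nK$$
over $K\le K_{\max}$, partitions of $(0,n]$ into nonempty intervals $T_k=(t_{k-1},t_k]$, and $\theta_k\in\Theta$. We call it *consistent* if $(\hat K,\hat t/n,\hat\theta)\to(K^*,\tau^*,\theta^*)$ in probability.

### Previous results

The main theorem of [BKW], Theorem 3.1, asserts consistency whenever $\beta_n\to\infty$ and a hypothesis $H_0$ holds. That hypothesis links $\beta_n$ to the tails of the Lipschitz coefficients, and it is automatic for models of finite order. Their Theorems 3.2 and 3.3 assert $\hat t-t^*=O_P(1)$ and asymptotic normality. These two require $r\ge4$ and a hypothesis $H_2$ on two derivatives in $\theta$.

I know of no other proof for this model. Theirs uses explicit coupling rates, an inequality of Kounias and Weng, earlier stationary quasi-likelihood theory and a lemma of Lavielle and Ludeña. The rate also needs Hessian expansions. All numbering and criticism here refer to the arXiv text; I have not checked the journal version.

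Related results are known in other settings. Davis and Yau [DY] prove consistency of minimum description length for stationary segments, with a minimum segment length. For changes in the mean, see [Y, LM]. In that problem, Kühn [K] and Cho and Kirch [CK] observe that heavy tails call for penalties larger than logarithmic. Fearnhead and Rigaill [FR] show that an unbounded loss gives an extreme outlier its own segment.

### What is new

**Theorem 3.1 of [BKW] cannot be proved as printed, because it is false** (Theorem 3 below). The gap is in Part (2)(ii) of its proof. There, Lemma 5.3 is invoked to bound the gain from extra segments, but that lemma only compares the observed process with a stationary one.

The quantity that has to be controlled is the largest gain from refitting part of a true segment:
$$G_n=\max_j\ \min_{u\in\Theta}\ \max_{I\subset T_j^*,\ \theta\in\Theta}\ \sum_{t\in I}\big(\hat q_t(u)-\hat q_t(\theta)\big)\ \ge0,$$
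where $I$ ranges over intervals.

**Theorem 1 (consistency and rate).** *Let $r\ge2$.*

*(a) For every penalty $\beta_n=o(n)$, we have $P(\hat K<K^*)\to0$. On the event $\{\hat K=K^*\}$,*
$$\hat\theta-\theta^*=o_P(1),\qquad \hat t-t^*=O_P(1).$$

*(b) The estimator is consistent if $K_{\max}=K^*$ or if $G_n=o_P(\beta_n)$. We always have $G_n=o_P(n)$. Hence every model has a sequence $\beta_n^0=o(n)$ such that all penalties $\beta_n^0\le\beta_n=o(n)$ give consistency.*

*(c) Conversely, let $K_{\max}\ge K^*+2$ and $\beta_n\to\infty$. If the penalty $c\beta_n$ gives consistency for every $c>0$, then $G_n=o_P(\beta_n)$.*

The hypotheses of [BKW] are unchanged when $\beta_n$ is multiplied by a constant. So, for $K_{\max}\ge K^*+2$, the condition $G_n=o_P(\beta_n)$ is exactly what their theorem lacks. Hypothesis $H_0$ is not needed in Theorem 1. Moreover, whenever the estimator is consistent, part (a) gives the rate of their Theorem 3.2 without fourth moments or derivatives.

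The next two theorems make the condition explicit. Put $\rho_t=\sum_{i\ge t}\alpha_i$ and $s=\min(1,r/4)$, and consider:

* **(T)** $\sum_{t\le n}\rho_t^s=o(\beta_n^s)$.
* **(L)** $|\Psi_\theta(y)-\Psi_{\theta'}(y)|\le C(1+\sup_i|y_i|)\,|\theta-\theta'|$ for $\Psi\in\{f,M^\kappa\}$.

For the increasing penalties of [BKW], (T) follows from the second series in $H_0$ by Kronecker's lemma. When $r>4$, I read the exponent $r/4$ in that series as $s$, as their Remark 3.3 and their proofs do. Condition (L) is not part of $H_0$. It follows from their first-derivative assumption $A_1$ on any convex set containing $\Theta$.

**Theorem 2 (sufficient penalty).** *Let $r>2$ and assume (T) and (L). If $\liminf\beta_n/n^{2/r}>0$, then $G_n=o_P(\beta_n)$. Hence the estimator is consistent and $\hat t-t^*=O_P(1)$.*

This covers the penalty $\beta_n=\sqrt n$ recommended in [BKW] for every $r\ge4$, including $r=4$.

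**Theorem 3 (sharpness).** *Let $r\ge2$, $K_{\max}\ge K^*+2$, $\beta_n\to\infty$ and $\liminf\beta_n/n^{2/r}=0$. There is a model with independent observations, satisfying (T), (L) and all hypotheses of [BKW, Theorem 3.1], for which $\liminf P(\hat K=K^*)=0$.*

For $r=2$, this defeats every penalty allowed in [BKW]. So the dependence of $\beta_n^0$ on the model in Theorem 1(b) is unavoidable. I make no sharpness claim for $K_{\max}=K^*+1$.

Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 prove Theorems 2 and 3, and Section 6 recovers asymptotic normality.

Sections 2–5 quote one limit theorem, the uniform ergodic theorem [R]: *the averages of a stationary ergodic sequence of random continuous functions on a compact subset of $\mathbb R^d$, with integrable supremum norm, converge uniformly to their mean almost surely.* It also applies to the time-reversed sequence.

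Below, "w.h.p." means with probability tending to one, and $C$ is a constant that may change from line to line.

## 2. A law of large numbers on both sides of a break

Let $\mathcal S$ be the Banach space of processes $V_t=v(\xi_t,\xi_{t-1},\dots)$ with norm $\|V\|=\|V_0\|_p<\infty$. Its elements are stationary and ergodic. By (A2) and the independence of $\xi_t$ from the past, the recursion of regime $j$ is a contraction of $\mathcal S$, or of its nonnegative cone if $\kappa=2$. Its fixed point is $Y^j$; compare [DW].

As in [BKW], we compare $Y$ with $Y^j$. The simplification is to bound the difference pathwise by stationary processes, so that no rate of decay is needed.

**Lemma 1.** *For each $j$ there are $W^0\ge W^1\ge\dots\ge0$ in $\mathcal S$, not depending on $n$, such that $\|W^k\|\to0$ and*
$$|\mathbf Y_t-\mathbf Y_t^j|\le W_t^k,\qquad|\hat{\mathbf Y}_t-\mathbf Y_t^j|\le W_t^k\qquad\text{for }t=t_{j-1}^*+k\in T_j^*.$$

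*Proof.* We use induction on $j$. Suppose that some nonnegative $B\in\mathcal S$, not depending on $n$, satisfies $|Y_t|\le B_t$ for all $t\le t_{j-1}^*$. For $j=1$, take $B=|Y^1|$.

Put $c_i(t)=a_i+b_i|\xi_t|^\kappa$. By contraction, there is a nonnegative $V\in\mathcal S$ with
$$V_t=B_t+|Y_t^j|+\sum_{i\ge1}c_i(t)V_{t-i}.$$
Define $V^k=V$ for $k\le0$, and $V_t^k=\sum_{i\ge1}c_i(t)V_{t-i}^{k-i}$ for $k\ge1$. Induction on $k$ gives $V^k\le V^{k-1}$ and
$$|Y_t-Y_t^j|\le V_t^k\qquad\text{for }t=t_{j-1}^*+k\le t_j^*.$$
For $t\le0$, this bound also holds with $0$ in place of $Y_t$.

Next, $\|V^k\|\le\sum_i(a_i+b_i\|\xi_0\|_r^\kappa)\|V^{k-i}\|$. The norms decrease to a limit. By dominated convergence and (A2), that limit is $0$.

Take $W_t^k=\sum_{i\ge0}\alpha_iV_{t-i}^{k-i}$. The process $V+|Y^j|$ serves as $B$ for the next regime. ∎

By (A1), $q$ is continuous and $|q(\theta,y)|\le C(1+|y|)^{2/\kappa}$. Since $2/\kappa\le p$, Lemma 1 gives, uniformly in $n$ and $1\le t\le n$,
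$$E|\mathbf Y_t|^p\le C,\qquad E\sup_\theta|\hat q_t(\theta)|\le C.\tag{1}$$

**Lemma 2.** *Let $\phi(\theta,y)$ be continuous, with $\theta$ in a compact set, and suppose $|\phi(\theta,y)|\le C(1+|y|)^p$. For an interval $I\subset T_j^*$, put*
$$\Delta(I)=\sup_\theta\Big|\sum_{t\in I}\big(\phi(\theta,\hat{\mathbf Y}_t)-E\phi(\theta,\mathbf Y_0^j)\big)\Big|.$$
*For each $\varepsilon>0$ there is $U_n=O_P(1)$ such that*
$$\Delta(I)\le\varepsilon|I|+U_n\quad\text{for every initial or final interval }I\text{ of }T_j^*.\tag{2}$$
*Consequently $\max_{I\subset T_j^*}\Delta(I)=o_P(n)$.*

*Proof.* We use the device of Maker's ergodic theorem [M]. Let
$$R_t^k=\sup_\theta\ \sup_{|y-\mathbf Y_t^j|\le W_t^k}|\phi(\theta,y)-\phi(\theta,\mathbf Y_t^j)|.$$
Each $R^k$ is stationary, ergodic and integrable. By continuity and compactness, $R_0^k\downarrow0$ almost surely. Fix $k$ with $ER_0^k<\varepsilon$. Lemma 1 gives $\Delta(I)\le S(I)+\sum_{i=1}^kR^0_{t_{j-1}^*+i}$, where
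$$S(I)=\sup_\theta\Big|\sum_{t\in I}\big(\phi(\theta,\mathbf Y_t^j)-E\phi(\theta,\mathbf Y_0^j)\big)\Big|+\sum_{t\in I}R_t^k.$$
The sum of the $k$ terms $R^0$ has a law that does not depend on $n$.

Let $I_m=(a,a+m]$ or $I_m=(a-m,a]$. The ergodic theorem gives $S(I_m)/m\to ER_0^k<\varepsilon$ almost surely. Thus $\sup_{m\ge0}(S(I_m)-\varepsilon m)$ is finite almost surely, and its law does not depend on $a$. This proves (2).

The last claim follows because every subinterval is a difference of two initial intervals. ∎

## 3. Proof of Theorem 1

We compare the estimator with three competitors: the true segmentation, one with a break moved, and one with a segment inserted. The first comparison is standard [LM]. One-sided laws of large numbers at a break are also a classical route to $O_P(1)$ rates; see [Ba, Li].

Put $D_j(\theta)=E[q(\theta,\mathbf Y_0^j)-q(\theta_j^*,\mathbf Y_0^j)]$. Conditioning on the past gives, with $z=h_{\theta_j^*}/h_\theta$,
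$$D_j(\theta)=E\Big[\frac{(f_{\theta_j^*}-f_\theta)^2}{h_\theta}+z-1-\log z\Big].$$
So the continuous function $D_j$ is nonnegative, and by (A3) it vanishes only at $\theta_j^*$. We apply Lemma 2 with $\phi=q$.

**Step 1: the true segmentation.** For any $u_1,\dots,u_{K^*}\in\Theta$, minimality gives
$$\beta_n(\hat K-K^*)\le\sum_{j,k}\ \sum_{t\in T_j^*\cap\hat T_k}\big(\hat q_t(u_j)-\hat q_t(\hat\theta_k)\big).\tag{3}$$
Take $u_j=\theta_j^*$. By Lemma 2 and $\beta_n=o(n)$,
$$\sum_{j,k}|T_j^*\cap\hat T_k|\,D_j(\hat\theta_k)=o_P(n).$$
Choose $k(j)$ with $|T_j^*\cap\hat T_{k(j)}|\ge|T_j^*|/K_{\max}$. Then $D_j(\hat\theta_{k(j)})\to0$ in probability, so $\hat\theta_{k(j)}\to\theta_j^*$ in probability by compactness.

The map $j\mapsto k(j)$ is nondecreasing. Since $\theta_j^*\ne\theta_{j+1}^*$, it is strictly increasing w.h.p. Hence $\hat K\ge K^*$ w.h.p. On $\{\hat K=K^*\}$, outside an event of vanishing probability, $k(j)=j$. There $\hat T_j$ meets $T_j^*$, and $\hat\theta_j-\theta_j^*=o_P(1)$.

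**Step 2: moving a break.** Work on this event and suppose $\hat t_j>t_j^*$. Each $\hat T_i$ meets $T_i^*$, so $\hat t_{j-1}<t_j^*<\hat t_j<t_{j+1}^*$. Thus $I=(t_j^*,\hat t_j]$ is an initial interval of $T_{j+1}^*$, and we may transfer it from $\hat T_j$ to $\hat T_{j+1}$, keeping all parameters fixed. Minimality and (2) give
$$0\ge\sum_{t\in I}\big(\hat q_t(\hat\theta_j)-\hat q_t(\hat\theta_{j+1})\big)\ge|I|\big(D_{j+1}(\hat\theta_j)-D_{j+1}(\hat\theta_{j+1})-2\varepsilon\big)-2U_n.$$
Take $4\varepsilon=D_{j+1}(\theta_j^*)>0$. By Step 1, the coefficient of $|I|$ is $2\varepsilon+o_P(1)$, so $|I|=O_P(1)$.

If $\hat t_j<t_j^*$, argue in the same way with the final interval $(\hat t_j,t_j^*]$ of $T_j^*$. This proves (a).

For (b), the case $K_{\max}=K^*$ follows from (a). In general, let $u_j$ in (3) attain the minimum in the definition of $G_n$. Then
$$\beta_n(\hat K-K^*)\le K^*K_{\max}G_n.$$
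So $G_n=o_P(\beta_n)$ gives $\hat K\le K^*$ w.h.p., and (a) gives consistency. Taking $u=\theta_j^*$ in the definition of $G_n$, and using Lemma 2 and $D_j\ge0$, gives $G_n=o_P(n)$. Therefore $G_n=o_P(\beta_n^0)$ for some deterministic $\beta_n^0=o(n)$.

**Step 3: inserting a segment.** Suppose that the penalty $c\beta_n$ gives consistency, and work on $\{\hat K=K^*\}$. Giving an interval $I\subset\hat T_j$ its own parameter $\theta$ adds at most two segments. As $K_{\max}\ge K^*+2$, minimality gives
$$\sum_{t\in I}\big(\hat q_t(\hat\theta_j)-\hat q_t(\theta)\big)\le2c\beta_n.$$
By (a), the points of $T_j^*\setminus\hat T_j$ lie within $O_P(1)$ of the ends of $T_j^*$. By (1), the sum of $\sup_\theta|\hat q_t(\theta)|$ over these points is $O_P(1)$. Taking $u=\hat\theta_j$ gives $G_n\le2c\beta_n+O_P(1)$. Since $c$ is arbitrary and $\beta_n\to\infty$, this proves (c). ∎

## 4. Proof of Theorem 2

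Put $N=n^{2/r}$. We use truncation and an exponential moment, in the manner of Fuk and Nagaev [FN]. The main estimate concerns a single innovation $\xi$.

**Lemma 3.** *Let $r>2$, $A>0$ and $\lambda=A(\log n)/N$. There is $\delta>0$ such that, for all large $n$, all $0<z\le n$ and all $\nu\in\mathbb R$,*
$$E\big[e^{\lambda g}\mathbf 1\{\xi^2\le\delta N\}\big]\le e^{1/n},\qquad\text{where }g=\xi^2+\log z-z(\xi+\nu)^2.$$

*Proof.* Let $\Lambda=2+\log n$ and $w=\min\{z,\Lambda/(1+\nu^2)\}$. Replacing the coefficient $z$ of the square by $w$ gives $g\le\zeta-\mu$, where
$$\zeta=(1-w)(\xi^2-1)-2w\nu\xi,\qquad\mu=w(1+\nu^2)-1-\log z.$$
Put $\sigma=|1-w|+2w|\nu|$. Both summands are at most $\Lambda$. Also $E\zeta=0$ and $|\zeta|\le\sigma(1+\xi^2)$. We claim that
$$\sigma^2\le4\Lambda^2\mu.\tag{4}$$
If $w<z$, then $\mu=\Lambda-1-\log z\ge1$, and (4) is clear. If $w=z$, Taylor's formula on $(0,\Lambda]$ gives $\mu\ge w\nu^2+(w-1)^2/(2\Lambda^2)$. Since $\sigma^2\le2(w-1)^2+8\Lambda w\nu^2$ and $\Lambda\ge2$, (4) follows again.

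Let $\gamma=\min(1,r/2-1)>0$, $\delta=\gamma/(2Ar)$ and $\Omega=\{\xi^2\le\delta N\}$. On $\Omega$, for large $n$,
$$\zeta\le\xi^2+\Lambda+\Lambda|\xi|\le2\delta N,$$
so $e^{\lambda\zeta^+}\le N^{\gamma/2}$. The finite $r$-th moment gives
$$E[\zeta\mathbf 1_\Omega]=-E[\zeta\mathbf 1_{\Omega^c}]\le C\sigma N^{1-r/2}=C\sigma N/n,\qquad E[\zeta^2\mathbf 1_\Omega]\le C\sigma^2N^{1-\gamma}.$$
Use $e^v\le1+v+v^2e^{v^+}$ and then (4). For large $n$, uniformly in $z$ and $\nu$,
$$\begin{aligned}
\log E[e^{\lambda g}\mathbf 1_\Omega]&\le\lambda\big(-\mu+C\sigma N/n+C\sigma^2N^{-\gamma/2}\log n\big)\\
&\le\lambda\Big(-\frac{\sigma^2}{8\Lambda^2}+\frac{C\sigma N}{n}\Big)\le\frac{C\lambda\Lambda^2N^2}{n^2}.
\end{aligned}$$
The last expression is $O(N\log^3n/n^2)$, which is $o(1/n)$ because $r>2$. ∎

For $t\in T_j^*$, let $f_t^*,M_t^*,h_t^*$ be the true coefficients at time $t$. Put $q_t^*=q(\theta_j^*,\mathbf Y_t)=\xi_t^2+\log h_t^*$ and $g_t(\theta)=q_t^*-\hat q_t(\theta)$. Taking $u=\theta_j^*$ gives
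$$G_n\le\sum_j\sum_{t\in T_j^*}|\hat q_t(\theta_j^*)-q_t^*|+\max_{I\subset(0,n],\,\theta}\ \sum_{t\in I}g_t(\theta).\tag{5}$$

**The first term.** By (A1),
$$|\hat q_t(\theta_j^*)-q_t^*|\le C(1+|\mathbf Y_t|)^{2/\kappa}\,|\mathbf Y_t-\hat{\mathbf Y}_t|.$$
The first factor is bounded in $L^{r/2}$ by (1). The second equals $\sum_{i\ge t}\alpha_i|Y^1_{t-i}|$, so its norm in $L^p$, and hence in $L^{r/2}$, is at most $C\rho_t$. By Cauchy–Schwarz, the product has $s$-th moment at most $C\rho_t^s$. Since $s\le1$, (T) shows that the first term of (5) is $o_P(\beta_n)$.

**The second term.** Fix $\varepsilon>0$, and take $A=(4d+3)/\varepsilon$ in Lemma 3. Given the past, $g_t(\theta)$ has the form in that lemma, with
$$z=h_t^*/h_\theta(\hat{\mathbf Y}_t),\qquad\nu=\big(f_t^*-f_\theta(\hat{\mathbf Y}_t)\big)/M_t^*.$$
Let $\Omega_t=\{\xi_t^2\le\delta N,\ h_t^*\le n\underline h\}$. For fixed $I$ and $\theta$, successive conditioning and Markov's inequality give
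$$P\Big(\Big\{\sum_{t\in I}g_t(\theta)>\varepsilon N\Big\}\cap\bigcap_{t=1}^n\Omega_t\Big)\le e\cdot n^{-4d-3}.\tag{6}$$
The event $\bigcap_t\Omega_t$ holds w.h.p., because $nP(\xi_0^2>\delta N)\to0$ and $E(h_t^*)^{r/2}\le C$.

Since $p>1$, (1) also gives $\max_{1\le t\le n}|Y_t|\le n$ w.h.p. On that event, (L) makes every sum $\sum_{t\in I}g_t(\theta)$ Lipschitz in $\theta$ with constant $Cn^4$.

Sum (6) over the at most $n^2$ intervals and over an $n^{-4}$-net of $\Theta$ with $O(n^{4d})$ points. The total is $O(1/n)$. So the second term of (5) is at most $\varepsilon N+C$ w.h.p. It is therefore $o_P(N)$, and $N=O(\beta_n)$. ∎

## 5. Proof of Theorem 3

We isolate one outlier, as in [FR]. Take
$$f_\theta=0,\qquad M_\theta=\sqrt\theta,\qquad\Theta=[1/2,2],\qquad\theta_1^*=1,$$
with any admissible later regimes. The model is smooth and identifiable, and it does not depend on the past. So (T), (L) and the hypotheses of [BKW, Theorem 3.1] hold.

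Choose $n_i\uparrow\infty$ such that $9\beta_{n_i}\ge1$ and
$$\sum_{i\ge1}\frac{i}{n_i}(9\beta_{n_i})^{r/2}\le\frac12.$$
Give the law of $\xi^2$ mass $i/n_i$ at $9\beta_{n_i}$ for each $i$. These atoms have total mass at most $1/2$, and they contribute at most $1/2$ to each of $E\xi^2$ and $E|\xi|^r$. Put the remaining mass at the point that makes $E\xi^2=1$, and give $\xi$ an independent symmetric sign.

Along $n=n_i$, w.h.p. some $1\le t\le t_1^*/2$ satisfies $X_t^2\ge9\beta_n$. On $\{\hat K=K^*\}$, outside an event of vanishing probability, Theorem 1(a) gives $t\in\hat T_1$ and $\hat\theta_1\le6/5$.

Give $t$ its own segment, with parameter $2$. The penalty rises by at most $2\beta_n$. For large $n$, the loss falls by
$$X_t^2\Big(\frac1{\hat\theta_1}-\frac12\Big)+\log\frac{\hat\theta_1}{2}\ \ge\ 3\beta_n-\log4\ >\ 2\beta_n.$$
This contradicts minimality. Hence $P(\hat K=K^*)\to0$ along $(n_i)$. ∎

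The printed theorem fails even with Gaussian innovations. In that case $\max_{1\le t\le t_1^*/2}\xi_t^2\sim2\log n$ in probability, so the same argument applies to $\beta_n=(\log n)/5$.

## 6. Asymptotic normality

We finish with the corrected form of [BKW, Theorem 3.3]. Gradients are taken in $\theta$.

**Theorem 4.** *Let $r\ge4$, and suppose that the estimator is consistent. Assume that:*

* *$f$ and $M^\kappa$ are $C^2$ in $\theta$, and their first two derivatives satisfy the Lipschitz bound in (A1);*
* *$\sum_{t\le n}\rho_t=o(\sqrt n)$;*
* *$\theta_j^*$ is interior to $\Theta$, and $F=E\nabla^2q(\theta_j^*,\mathbf Y_0^j)$ is invertible.*

*Put $n_j=|T_j^*|$ and $\Sigma=\operatorname{Cov}\nabla q(\theta_j^*,\mathbf Y_0^j)$. Then*
$$\sqrt{n_j}\,(\hat\theta_j-\theta_j^*)\Rightarrow\mathcal N(0,F^{-1}\Sigma F^{-1}).$$

The condition on $\rho_t$ follows from $H_2$, read with exponent $s$ as above, and the assumption $\beta_n=O(\sqrt n)$ of [BKW].

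*Proof.* Work on a small closed ball about $\theta_j^*$ in the interior of $\Theta$. Put $Z=1+|y|$ and $\ell=\log h$. We first check that
$$|\nabla\ell|\le CZ^{1/\kappa},\qquad|\nabla^2\ell|\le CZ^{2/\kappa}.$$
For $\kappa=1$ this is immediate. For $\kappa=2$, we use the usual proof of Glaeser's inequality. Taylor's formula gives
$$0\le h_{\theta+u}\le h_\theta+u\cdot\nabla h_\theta+CZ|u|^2.$$
Take $u$ opposite to $\nabla h_\theta$, of length $cZ^{-1/2}$ with $c$ small. This yields $|\nabla h|\le CZ^{1/2}h$, and both bounds follow.

Hence $|\nabla q|+|\nabla^2q|\le CZ^{4/\kappa}\le CZ^p$, so Lemma 2 applies to the entries of $\nabla^2q$. By Theorem 1(a) and (1), replacing $\hat T_j$ by $T_j^*$ in the first-order condition for $\hat\theta_j$ changes it by $O_P(1)$. Taylor's formula then gives
$$\sum_{t\in T_j^*}\nabla\hat q_t(\theta_j^*)+n_j\big(F+o_P(1)\big)(\hat\theta_j-\theta_j^*)=O_P(1).\tag{7}$$

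The untruncated score is the martingale difference
$$S_t=\nabla q(\theta_j^*,\mathbf Y_t)=-2\xi_t\,\nabla f/M+(1-\xi_t^2)\nabla\ell.$$
We claim that $E|\nabla\hat q_t(\theta_j^*)-S_t|\le C\rho_t$. For $\kappa=1$, the difference is at most $C(1+|\mathbf Y_t|)^3|\mathbf Y_t-\hat{\mathbf Y}_t|$, and Hölder's inequality applies. For $\kappa=2$, it equals
$$(1-\xi_t^2)(\nabla\hat\ell-\nabla\ell)+\xi_t^2(1-h/\hat h)\nabla\hat\ell,$$
where hats denote evaluation at $\hat{\mathbf Y}_t$. The coefficients of $1-\xi_t^2$ and $\xi_t^2$ are independent of $\xi_t$. They are bounded by $C(1+|\mathbf Y_t|)|\mathbf Y_t-\hat{\mathbf Y}_t|$, so Cauchy–Schwarz proves the claim.

Finally, let $S_t^j=\nabla q(\theta_j^*,\mathbf Y_t^j)$. The functions $\nabla f/M$ and $\nabla\ell$ are continuous and $O(Z)$. By Lemma 1 and dominated convergence, $\|S_t-S_t^j\|_2$ is bounded and tends to $0$ as $t-t_{j-1}^*\to\infty$, uniformly in $n$. The differences $S_t-S_t^j$ are orthogonal, so their sum over $T_j^*$ is $o_P(\sqrt n)$.

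Thus the sum in (7) equals $\sum_{t\in T_j^*}S_t^j+o_P(\sqrt n)$. A stationary ergodic square-integrable martingale difference sequence satisfies the central limit theorem, with the covariance of a single term [Bi]. So $n_j^{-1/2}\sum_{t\in T_j^*}S_t^j\Rightarrow\mathcal N(0,\Sigma)$, and (7) gives the result. ∎
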